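\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sign}{sign}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\title{The Spatial Queue at Stationarity:\\ Convergence and the Rate of Long Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Aldous's model of a long queue, each departure sets off a wave in which
a random number $W$ of customers move up. We settle his conjecture on
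convergence to stationarity: there is always a unique stationary
distribution, and the process converges to it from every initial state
except in one explicit periodic regime. At stationarity
$\Pr(W>k)=(\pi\sigma^2k)^{-1/2}+O(1/k)$. For non-lattice spacings we also
find the next term: the $k$'th position is reached by a wave once every
$\sigma\sqrt{\pi k}+2\kappa+o(1)$ steps, for an explicit constant $\kappa$.
We determine the mixing time of the first $k$ positions, and answer
Aldous's question on absolute continuity of the stationary spacings.
\end{abstract}

\section{Introduction}
Near the back of a long line one spends most of the time standing still.
The people at the front advance at every departure, but the disturbance
travels only so far, and it reaches the back rarely and in large jumps.
Aldous \cite{A} proposed a model for this effect. Fix $0<c_-<c^+$ and a
probability measure $\mu$ on $[c_-,c^+]$ with mean $1$ and variance
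$\sigma^2>0$. The rule is as follows.
\begin{quote}
The head of the queue leaves and the next customer walks to the counter.
Going down the line, each customer who now has more than $c^+$ of room
moves up, and stops at a fresh $\mu$-distributed distance from the person
ahead. The first customer with at most $c^+$ of room stays put, as does
everyone further back.
\end{quote}
Formally, a state is a sequence $\bx=(0=x_0<x_1<\cdots)$ whose spacings lie
in $[c_-,c^+]$; the customer at $x_i$ has \emph{rank} $i$. Let
$(\xi_i(t))$ be i.i.d.($\mu$) and $S_i(t)=\xi_1(t)+\cdots+\xi_i(t)$. The
Markov chain $\bX(t)$ and the \emph{wave lengths} $W(t)\le\infty$ are
defined by
\begin{equation}\label{rule}
\begin{split}
W(t)&=\min\{i\ge1:\ X_{i+1}(t-1)-S_{i-1}(t)\le c^+\},\\
X_i(t)&=S_i(t)\ \ (i<W(t)),\qquad X_i(t)=X_{i+1}(t-1)\ \ (i\ge W(t)).
\end{split}
\end{equation}

Aldous proved that the time-averaged rate of waves of length $>k$ is of
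order $k^{-1/2}$ \cite[Proposition 2]{A}. He outlined an argument, through
a coalescing Brownian motion (CBM) limit, for the first-order asymptotics
of that rate \cite[Theorems 3 and 17]{A}. The time averages were needed
because convergence to stationarity was unknown. He conjectured that it
holds under suitable non-lattice conditions \cite[Conjecture 1]{A}.

\subsection{The results}
Write $(S_i)$ and $(S'_i)$ for independent random walks with step
distribution $\mu$, and $R_i=S'_i-S_i$. Let $a<1<b$ be the extreme points
of the support of $\mu$, and let $d=\lfloor c^+/b\rfloor$. The only
obstruction to convergence turns out to be the condition
\begin{equation}\label{P}
d\ge2\quad\mbox{and}\quad \Pr(S'_{2d}-S_{d-1}>c^+)=1. \tag{P}
\end{equation}
Write $\|\cdot\|_k$ for total variation distance between the distributions
of the first $k$ positions, and $P^t(\bx,\cdot)$ for the transition kernel.
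Throughout, $C$ denotes a finite constant depending only on $\mu,c_-,c^+$.

\begin{Theorem}\label{T:conv}
For every $\mu$ there is a unique stationary distribution $\Pi$, and
$\|n^{-1}\sum_{t<n}P^t(\bx,\cdot)-\Pi\|_k\le Ck/n$ for all $\bx$ and all
$k,n\ge1$. If \eqref{P} fails then
\[
\TV_k(t):=\sup_{\bx}\|P^t(\bx,\cdot)-\Pi\|_k\le Ce^{-t/C},\qquad t\ge Ck.
\]
If \eqref{P} holds then the process started from $x_i=i$ does not converge
in distribution.
\end{Theorem}

Condition \eqref{P} fails whenever $c^+<2b$. So in the natural case, where
$c^+$ belongs to the support of $\mu$, the conjecture holds with no
hypothesis at all. On the other hand \eqref{P} holds for $c^+=2.5$ and
$\mu$ uniform on $[0.95,1.05]$, so smoothness of $\mu$ is not sufficient.

Our main result concerns long waves. Call $\mu$ \emph{non-lattice} if it is
not concentrated on any set $x+h\Ints$. Let $\mathsf H$ be the first
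strictly positive value of the walk $(R_i)$, and put
\[
\kappa=c^+-1-\frac{\Ex\mathsf H^2}{2\,\Ex\mathsf H}.
\]

\begin{Theorem}\label{T:tail}
For every $\mu$, the stationary wave length satisfies
\begin{equation}\label{first}
\Pr(W>k)=\frac1{\sigma\sqrt{\pi k}}+O(1/k).
\end{equation}
If $\mu$ is non-lattice then
\begin{equation}\label{second}
\frac1{\Pr(W>k)}=\sigma\sqrt{\pi k}+2\kappa+o(1).
\end{equation}
\end{Theorem}

If $\mu$ is non-lattice and symmetric about $1$, then
$\Ex\mathsf H^2/(2\Ex\mathsf H)<(b-a)/2=b-1$ and so $\kappa>0$. Thus the
error term in \eqref{first} cannot be improved. By Theorem \ref{T:conv},
$\Pr(W>k)$ is the time-averaged rate from any initial state, and it equals
$\lim_t\Pr(W(t)>k)$ unless \eqref{P} holds. Along the way we prove the CBM
limit without time averaging (Theorem \ref{T:cbm}).

Two further questions were raised in \cite[section 5.2]{A}. The first asks
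whether the first $k$ positions mix in time of order $k$. They do, with a
Gaussian cutoff profile. Write $\mathcal N$ for a standard Normal variable.

\begin{Theorem}\label{T:mix}
If \eqref{P} fails then for each real $\lambda$, as $k\to\infty$,
\[
\TV_k\big(\lfloor(c_-^{-1}-1)k+\lambda\sqrt k\rfloor\big)\to
\Pr(\mathcal N>c_-\lambda/\sigma).
\]
\end{Theorem}

The second question is the Open Problem of \cite{A}. Heuristics mentioned
there pointed to a negative answer, but the answer is positive.

\begin{Theorem}\label{T:ac}
If $\mu$ has a density bounded away from zero on $[c_-,c^+]$, then the
distribution of $(X_i-X_{i-1},\,i\ge1)$ under $\Pi$ is absolutely
continuous with respect to $\mu^\infty$.
\end{Theorem}

\subsection{Outline of proofs}
We read the process one customer at a time, instead of one wave at a time.
In that direction the waves move as independent random walks, and a wave is
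killed when it comes close to an older one. Section \ref{sec:upper} deduces
an exponential bound on the number of long waves, valid from every initial
state.

Section \ref{sec:coup} couples two queues. Once they agree near the
counter, the region of agreement grows linearly, apart from a bounded loss
each time a wave reaches its boundary. Such waves are rare, and Theorems
\ref{T:conv} and \ref{T:mix} follow.

In section \ref{sec:rate} we follow the distance moved by successive
customers in one wave. This is a symmetric random walk except at a few
irregular steps, and stationarity forces its mean to tend to $1$. These two
facts give \eqref{first}. Section \ref{sec:cbm} evaluates the contribution
of the irregular steps by means of the CBM limit, giving \eqref{second}.
Section \ref{sec:ac} proves Theorem \ref{T:ac} by showing that irregular
spacings cannot be predicted from the spacings ahead of them.

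\subsection{Remarks on the model and related work}
Our numbering of results in \cite{A} follows the arXiv version. The
recursion displayed there has $S_i$ where \eqref{rule} has $S_{i-1}$, and
read literally it does not preserve the state space. The rule \eqref{rule}
is the one described there in words and used in the proof of Lemma 12.

We know of no later work on this model. From \cite{A} we take the
connection with CBM \cite{Arr,TW}, and the idea that a configuration
consists of blocks laid down by single waves, but we assume none of its
results. Lemma \ref{L:thin} adapts the thinning argument of Bramson and
Griffeath \cite{BG} for coalescing walks. Brownian limits for coalescing
walks that are not nearest-neighbor are treated in \cite{NRS}; our killing
rule is of a different kind. Section \ref{sec:coup} constructs a
shift-coupling \cite{AT} using a worst-case comparison in the spirit of
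bounding chains \cite{Hub}. Section \ref{sec:rate} uses Lindeberg's
replacement method. The exact formula for CBM needed in section
\ref{sec:cbm} comes from \cite{bA,TZ}.

\section{Upper bounding the number of long waves}\label{sec:upper}
Put $\gamma=c^+-c_-$ and $\beta=\gamma/c_-$. We use the classical bounds
\begin{equation}\label{RW}
\Pr(|S_j-x|\le y),\ \ \Pr(|R_j-x|\le y),\ \
\Pr(\min_{i\le j}R_i>-y)\ \le\ C(1+y)(1+j)^{-1/2}.
\end{equation}

\subsection{Reading the process along the queue}
As in \cite{A}, \emph{individual $s$} is the customer who reaches the
counter at time $s$. Their position $Y_s(t)=X_{s-t}(t)$ is non-increasing
in $t\le s$. \emph{Wave $u$} is the wave at time $u$. Its \emph{free path}
is $V_s(u)=S_{s-u}(u)$, with steps $\eta_s(u)=\xi_{s-u}(u)$. The wave is
\emph{alive at $s$} if it moves individual $s$, in which case
$Y_s(u)=V_s(u)$. It \emph{dies at} $u+W(u)$. For $s>u$, wave $u$ is alive
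at $s$ exactly when $Y_s(u-1)>Y_{s-1}(u)+c^+$. Hence if $u'<u<s$ and both
waves are alive at $s$, then
\begin{equation}\label{order}
V_s(u')>V_{s-1}(u)+c^+\ge V_s(u).
\end{equation}

Let $\GG_s$ be generated by all the $Y_r(u)$ and $\eta_r(u)$ with $r\le s$.
Given the state at a starting time, the motion of individuals $r\le s$ uses
only the steps $\eta_r(\cdot)$ with $r\le s$. Therefore
\begin{quote}
the steps $\eta_r(u)$ with $r>s$ are i.i.d.($\mu$) and independent of
$\GG_s$.
\end{quote}
This is also true of a stationary process indexed by $t\in\Ints$, as one
sees by sending the starting time to $-\infty$.

Call $s\mapsto Y_s(t)$ \emph{path $t$}. Its \emph{carrier} $\ell_s(t)$ is
the latest wave $u\le t$ alive at $s$. So $L_k(t)=t-\ell_{t+k}(t)$ is the
time since the rank-$k$ customer last moved, and it is non-decreasing in
$k$. A rank-$k$ customer who has not moved for $j$ steps satisfies
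$c_-(k+j)\le c^+k$. So the carrier exists once the process has run for time
$>\beta k$, and
\begin{equation}\label{Ldet}
L_k(t)\le\beta k.
\end{equation}
Two paths meet at $s$ exactly when they have the same carrier there, and
they then agree at all later individuals.

Say path $t$ \emph{switches at $s$} if $\ell_{s-1}(t)$ dies at $s$. Define
$Z(u)=X_{W(u)}(u)-S_{W(u)}(u)$. This is a difference of two numbers in
$[c_-,c^+]$, so $|Z(u)|\le\gamma$. We have
\begin{equation}\label{incr}
Y_s(t)-Y_{s-1}(t)=\eta_s(u)+Z(u)\ind\{u\mbox{ dies at }s\},
\qquad u=\ell_{s-1}(t).
\end{equation}
Since $u$ is $\GG_{s-1}$-measurable, each path is a $\mu$-random walk plus
a bounded correction at each switch.

\subsection{Thinning}
For a time interval $I$, let $N_m(I)$ count the waves $u\in I$ with
$W(u)>m$.

\begin{Lemma}\label{L:thin}
For every initial state, $\log\Ex e^{N_m(I)}\le C(1+|I|/\sqrt m)$.
\end{Lemma}

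{\bf Proof.} The case $m=1$ is trivial. Otherwise, by cutting $I$ into
pieces and using the Markov property, we may assume $I=\{1,\ldots,T\}$ with
$T\le m/2$.

For $s\ge T$ let $\Lambda_s$ be the diameter of the set of positions
$V_s(u)$ of the waves $u\in I$ alive at $s$. Then $\Lambda_T\le c^+T$. If
none of these waves dies at $s+1$, then by \eqref{order}
$\Lambda_{s+1}-\Lambda_s$ is the step of the oldest minus the step of the
youngest. At the remaining values of $s$, of which there are at most $T$,
we still have $\Lambda_{s+1}-\Lambda_s\le\gamma$. So
\[
\Lambda_s\le CT+M_s,
\]
where $M$ is a martingale with $M_T=0$ and increments bounded by $\gamma$.

Let $m_j=2^jm_0$, $s_0=T$ and $s_{j+1}=s_j+m_j$. Let $n_j$ count the waves
of $I$ alive at $s_j$, and group them into disjoint consecutive pairs. By
\eqref{order} and \eqref{RW}, a pair at distance $g$ can both be alive at
$s_{j+1}$ only if their free paths do not cross, an event of conditional
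probability at most $C(1+g)/\sqrt{m_j}$. These events are conditionally
independent, and the distances sum to at most $\Lambda_{s_j}$. So
\[
\Ex(e^{n_{j+1}}\mid\GG_{s_j})\le
\exp\Big(\frac{n_j+1}2+C_1\frac{n_j+\Lambda_{s_j}}{\sqrt{m_j}}\Big),
\]
where $C_1$ does not depend on $m_0$. Fix $m_0\ge100C_1^2$ and put
$\lambda_j=\log\Ex e^{n_j}$. H\"older's inequality, with Azuma's bound on
the exponential moments of $M_{s_j}/\sqrt{m_j}$, gives
\[
\lambda_{j+1}\le\tfrac35\lambda_j+C(1+T2^{-j/2}),\qquad\lambda_0\le T.
\]
Because $3/5<2^{-1/2}$ we get $\lambda_j\le C(1+T2^{-j/2})$. The largest
$j$ with $s_j\le m$ satisfies $2^j\ge m/C$ and $N_m(I)\le n_j$. \qed

\begin{Lemma}\label{L:mom}
For a stationary process and each $p,k\ge1$, with $\|\cdot\|_{(p)}$ the
$L^p$ norm,
\[
\Big\|\max_{j\le k}|X_j(0)-j|\Big\|_{(p)}\le C_p\sqrt k,\qquad
\|L_k(0)\|_{(p)}\le C_p\sqrt k,\qquad \|N_k^*\|_{(p)}\le C_p,
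\]
where $N^*_k=N_k([-L_{3k}(0),\lceil\sqrt k\rceil])$. Path $0$ switches at
most $N_k^*$ times in $(k,2k]$.
\end{Lemma}

{\bf Proof.} Each switch in $(k,2k]$ is the death of a different wave,
which has length $>k$ and lies in $[-L_{2k}(0),0]$. This gives the last
assertion. By \eqref{Ldet} and Lemma \ref{L:thin} the number of these
switches has $L^p$ norm $O(\sqrt k)$. Summing over dyadic blocks and using
\eqref{incr} gives the first bound.

If $L_k(0)\ge j$ then $X_k(0)=X_{k+j}(-j)$, so one of these two positions
differs from its rank by at least $j/2$. By the first bound and
\eqref{Ldet} this has probability at most $C_p(\sqrt k/j)^p$ for every $p$,
giving the second bound. For the third, separate the cases
$L_{3k}(0)>\sqrt{yk}$ and $L_{3k}(0)\le\sqrt{yk}$. The second bound and
Lemma \ref{L:thin} show that $\Pr(N_k^*>y)$ decays faster than any power of
$y$, uniformly in $k$. \qed

\medskip
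In particular, at stationarity a path stays within $O(\log k)$, in $L^p$,
of a $\mu$-random walk over its first $k$ steps. Hence
\begin{equation}\label{clt}
(X_k-k)/(\sigma\sqrt k)\to\mathcal N\quad\mbox{in distribution.}
\end{equation}

\section{Coupling}\label{sec:coup}
\subsection{Clearing the front of the queue}
Let $\OO_n$ be the set of states with $x_{i+1}>c^++(i-1)b$ for
$1\le i\le n$. From such a state the next wave has length $>n$, so the
first $n$ positions are replaced by fresh ones.

\begin{Lemma}\label{L:clear}
For each $n$ there exist $p>0$ and a bounded measurable function $t(\bx)$
such that $P^{t(\bx)}(\bx,\OO_n)\ge p$ for all $\bx$. If \eqref{P} fails,
we can take $t(\bx)$ constant.
\end{Lemma}

{\bf Proof.} Note first that if $X_d(u)\le c^+$, then the next $d-1$ waves
have length $1$. Note also that $S_d\le c^+$ always.

\medskip\noindent{\bf Step 1.} Put $K=\lceil\beta d\rceil$. Take an integer
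$T_0>\beta(n+d)$, and $\eps>0$ with $(n+d)\eps<(d+1)b-c^+$. With positive
probability $\xi_i(u)\ge b-\eps$ for all $i\le n+d$ and $u\le T_0+K$. On
this event \eqref{Ldet} gives $X_k(u)\ge k(b-\eps)$ for $k\le n+d$ and
$T_0\le u\le T_0+K$. It also gives some $u$ in that range with $W(u)>d$.
For $1\le i\le n$ we then have
\[
X_{i+1}(u+d-1)=X_{i+d}(u)\ge(i+d)(b-\eps)>c^++(i-1)b .
\]
So with probability bounded below, $\OO_n$ is visited during a fixed window
of $K+1$ times. This proves the first assertion. Here $K$ does not depend
on $n$.

\medskip\noindent{\bf Step 2.} Call $j$ \emph{admissible} if
$\inf_{\bx\in\OO_n}P^j(\bx,\OO_{n-j})>0$ for all $n>2d$. Start in $\OO_n$
and write $S'_i=S_i(1)$. For $j$ to be admissible it suffices to find an
event of positive probability, not involving $\bx$ or the $\xi_i(1)$ with
$i>j+1$, on which $S'_{j+1}>c^+$ and waves $2,\ldots,j$ do not move
individual $j+2$. Indeed on that event $X_{i+1}(j)=S'_{j+i}$ for
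$1\le i\le n-j$, and we can ask the remaining $\xi_i(1)$ to be close to
$b$.

The event $\{S'_{d+1}>c^+\}$ shows that $d$ is admissible. Now suppose
$d\ge2$ and \eqref{P} fails. We find an admissible integer coprime to $d$.

Suppose first $\Pr(S'_{d+1}\le c^+)>0$. The support of $S'_{d+1}$ contains
a progression from $(d+1)a$ to $(d+1)b>c^+$ with step $b-a<b$. So
$\Pr(c^+-b<S'_{d+1}\le c^+)>0$. Hence $\{S'_{d+1}\le c^+<S'_{d+2}\}$ has
positive probability, and $d+1$ is admissible.

Otherwise $H_i=S'_{d+i}-S_{i-1}(d+1)$ is a symmetric random walk with
$H_1>c^+$. Let $\tau$ be the first $i$ with $H_i\le c^+$. Then
$\Pr(\tau\le d)>0$, because \eqref{P} fails. If $\Pr(\tau=i)>0$ then
$\Pr(\tau=i+1)>0$: insert an initial step in $(-\eps,0]$, for small $\eps$.
So $\Pr(\tau=d)>0$. On that event $W(d+1)=d$, and the other waves among
$2,\ldots,2d-1$ have length $1$. So $2d-1$ is admissible.

\medskip\noindent{\bf Step 3.} If \eqref{P} fails, every integer larger
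than some $K'$ is therefore a sum of admissible integers. Apply Step 1 with
$n+K+K'+2d+1$ in place of $n$. Then use admissible moves to arrive in
$\OO_n$ exactly $K'+1$ steps after the end of the window. \qed

\subsection{Agreement spreads}
\begin{Proposition}\label{P:coup}
Let $\alpha=c_-/(2\gamma)$. Processes $\bX,\bX'$ with any two initial
states can be coupled so that
\[
X_i(T+t)=X'_i(T'+t)\qquad\mbox{for all }t\ge0,\ i\le\alpha t,
\]
where $\Pr(T+T'>t)\le Ce^{-t/C}$. If \eqref{P} fails then $T=T'$.
\end{Proposition}

{\bf Proof.} We first describe an \emph{attempt}. Suppose the initial
states agree up to rank $n$, and drive both processes by the same $\xi$'s.
Define the \emph{frontier} by $f(0)=n$ and
\[
f(t)=\max\{f(t-1),\ t-1+\min(W(t),W'(t))\},
\]
and let $r(t)=f(t)-t$ be its rank. By induction the processes agree at time
$t$ on all individuals up to $f(t)$. The attempt \emph{fails} at the first
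$t$ with $r(t)\le m+\alpha t$, where the integer $m$ is chosen below.

Call wave $t$ an \emph{advance} if it moves individual $f(t-1)$, and let
$B(t)$ be the number of advances up to time $t$. While $f$ is finite,
consider $\Phi(t)=Y_{f(t)}(t)-c_-f(t)$. We have $\Phi(0)\ge0$, and $\Phi$
changes only at advances. At an advance, individual $f(t)+1$ stays put in
one of the two processes. Because spacings are at least $c_-$,
\[
Y_{f(t)}(t)+c^+\ge Y_{f(t-1)}(t-1)+c_-\big(f(t)+1-f(t-1)\big).
\]
That is, $\Phi(t)\ge\Phi(t-1)-\gamma$. Summing,
\begin{equation}\label{pot}
X_{r(t)}(t)-c_-r(t)\ge c_-t-\gamma B(t).
\end{equation}
The left side is at most $\gamma r(t)$. So failure at time $t$ forces
$B(t)\ge\alpha t-m$. Every advance up to then has length $>m$, so by Lemma
\ref{L:thin}
\[
\Pr(\mbox{failure at time }t)\le\exp(m-\alpha t+C+Ct/\sqrt m).
\]
Fix $m$ with $C/\sqrt m\le\alpha/2$. Since $r(t)\ge n-t$, failure needs
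$t\ge(n-m)/(1+\alpha)$. So we can fix $n$ for which the attempt fails with
probability at most $1/2$.

Now proceed in rounds. From states $\bx,\bx'$, run the processes
independently for $t(\bx)$ and $t(\bx')$ steps. If both are then in
$\OO_n$, make one step with common $\xi$'s and begin an attempt. The round
ends if they are not both in $\OO_n$, or when the attempt fails. Given the
past, a round lasts forever with probability at least $p^2/2$, and the
probability that it has finite length $>t$ is at most $Ce^{-t/C}$. Let
$T,T'$ be the times at which the successful attempt begins. \qed

\medskip
{\bf Proof of Theorem \ref{T:conv}.} Put $A_n=n^{-1}\sum_{t<n}P^t$.
Proposition \ref{P:coup} gives
$\|A_n(\bx,\cdot)-A_n(\bx',\cdot)\|_k\le Ck/n$. Since $A_nA_m=A_mA_n$, it
follows that $\|A_n(\bx,\cdot)-A_m(\bx,\cdot)\|_k\le Ck(1/n+1/m)$. So there
is a limit $\Pi$, not depending on $\bx$, with the stated rate. The first
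$k$ positions after a step depend only on the first $k+1$ positions before
it and on the new $\xi$'s. So $\Pi$ is stationary, and any stationary
distribution equals $\Pi$. If \eqref{P} fails, coupling with a stationary
process gives the bound on $\TV_k(t)$.

Suppose \eqref{P} holds. Then $2da-(d-1)b\ge c^+$. It follows that for
$1\le i\le d$, both $S'_{d+i}-S_{i-1}$ and $d+i-S_{i-1}$ exceed $c^+$ a.s.
Start from $x_i=i$. Then each $X_k(t)$ is at least $k$, or at least
$S_k(u)$ for some $u\le t$. Hence if $X_d(t)\le c^+$, the next $d-1$ waves
have length $1$ and the following one has length $>d$, which gives
$X_d(t+d)\le c^+$. This applies at $t=0$. So for $t=d,2d,\ldots$ we have
$X_1(t)=S_1(t)$ and $X_1(t+1)=S_2(t)$, with means $1$ and $2$. \qed

\subsection{Proof of Theorem \ref{T:mix}}
Let $t$ be the time in the statement and $s=t+k$, so that
$c_-s=k+c_-\lambda\sqrt k+O(1)$. From the state $x_i=c_-i$ we have
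$X_k(t)\le c_-s$. With \eqref{clt} this gives the lower bound.

For the upper bound, couple a stationary process $\bX$ with a process
$\bX'$ started from $\bx$. Below, ``with high probability'' is uniform in
$\bx$. Let $f$ be the frontier at time $t$, in the original labeling of
individuals. An advance at a time $u\ge2T+2$ has length $>\alpha u/2$. So
by Lemma \ref{L:thin} the number $B$ of advances up to time $t$ has mean
$O(\sqrt k)$. Put $k'=\lceil k-k^{0.6}\rceil$. If $f<t+k'$, then
\eqref{pot} gives
\[
X_{k'}(t)-k'\ge c_-(t-T)-(1-c_-)k'-\gamma B=(1-c_-)k^{0.6}-O_P(\sqrt k).
\]
By Lemma \ref{L:mom}, therefore, $f\ge s-k^{0.6}$ with high probability.

Suppose $s-k^{0.6}\le f<s$, and let $u$ be the last advance up to time $t$.
Since $t-u\le L_k(t)$, with high probability $u\ge t-k^{0.55}$. In one of
the two processes, wave $u$ dies at $f+1$. If individual $f+1$ has never
moved in that process, then $Y_f(t)\ge c_-(f+1)-c^+$. Hence
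$X_k(t)\ge c_-s-\gamma$, and by \eqref{clt} the probability of this tends
to $\Pr(\mathcal N>c_-\lambda/\sigma)$.

The alternative is that individual $f+1$ was last moved by a wave $v<u$, so
that $|V_{f+1}(v)-V_f(u)|\le c^+$. We show this has vanishing probability,
considering each process by itself. By Hoeffding's inequality, with high
probability all sums of $j\le s$ consecutive steps of waves $1,\ldots,t$,
up to individual $s$, are within $\sqrt j\log k$ of $j$. On that event
$v\ge t-2k^{0.55}$ and $|V_s(v)-V_s(u)|\le k^{0.31}$. Both waves are alive
at $s_0=t+\lfloor k/2\rfloor$. By Lemma \ref{L:thin} the mean number of
pairs of waves in $[t-2k^{0.55},t]$ alive at $s_0$ is $O(k^{0.1})$. Given
$\GG_{s_0}$, each pair has free paths within $k^{0.31}$ at $s$ with
probability $O(k^{-0.19})$, by \eqref{RW}. The product tends to $0$. \qed

\section{The rate of long waves}\label{sec:rate}
From now on the process is stationary. Write $W=W(0)$, $Z=Z(0)$, and
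\[
F(n)=\Pr(W>n),\qquad F_0(n)=(\pi\sigma^2n)^{-1/2}.
\]
Lemma \ref{L:thin}, applied to long intervals, gives $F(n)\le Cn^{-1/2}$.

\subsection{The distance moved}
Let $D_k=Y_k(-1)-Y_k(0)$ be the distance that wave $0$ moves individual
$k$. Thus $D_k>0$ exactly when $W>k$. Let $B_k$ be the event that $W\ge k$
and path $-1$ switches at $k$. With $u=\ell_{k-1}(-1)$, \eqref{incr} gives
\begin{equation}\label{D}
D_k=D_{k-1}+\Delta_k\ind\{W\ge k\}+\eps_k,\qquad
\eps_k=Z(u)\ind_{B_k}-Z\ind\{W=k\}.
\end{equation}
Here $\Delta_k=\eta_k(u)-\eta_k(0)$ is distributed as $R_1$ and is
independent of $\GG_{k-1}$, whereas $\{W\ge k\}\in\GG_{k-1}$. Put
$e_k=\Pr(B_k)+\Pr(W=k)$.

We can also view $B_k$ from the wave that dies. Individual $W-1$ is the
last one moved by wave $0$. Let $J$ be the time of that individual's next
move and $Q$ its size (if $W=1$, put $J=1$ and $Q=0$). For $k,j\ge1$, a
time shift by $j$ carries the event $B_k\cap\{u=-j\}$ to the event
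$\{W-J=k,\,J=j\}$. It carries $(Z(u),D_{k-1})$ to $(Z,Q)$. Summing over
$j$,
\begin{equation}\label{shift}
\Pr\big(B_k,\ (Z(u),D_{k-1},1+L_k(-1))\in\cdot\,\big)
=\Pr\big(W-J=k,\ (Z,Q,J)\in\cdot\,\big).
\end{equation}

\begin{Lemma}\label{L:irr}
\begin{itemize}
\item[(i)] $\sum_{k>n}e_k\le Cn^{-1/2}$.
\item[(ii)] $\sum_{n_1<k\le n_2}e_k\le
2\big(F(n_1)-F(n_2+\lceil n_2^{0.55}\rceil)\big)+Cn_1^{-2}$.
\item[(iii)] $\sum_{n<k\le2n}\Ex(k+D_{k-1}^2;\ \eps_k\ne0)\le C\sqrt n$.
\item[(iv)] $\Ex D_0+\sum_{k\ge1}\Ex\eps_k=1$.
\end{itemize}
\end{Lemma}

{\bf Proof.} By \eqref{shift}, $\Pr(B_k)=\Pr(W-J=k)$, and (i) follows. By
\eqref{shift} and Lemma \ref{L:mom},
$\Pr(W-J=k,\,J>k^{0.55})\le Ck^{-3}$, and (ii) follows.

For (iii), the term $k$ is covered by (i), and $D_{k-1}\le c^+$ on
$\{W=k\}$. It remains to bound $\sum_k\Ex(D_{k-1}^2;B_k)$. Put
$w=\lceil\sqrt n\rceil$, and write $D_k(t),B_k(t)$ for the same objects
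defined for wave $t$. Consider the pairs $(t,k)$ with $1\le t\le w$ and
$n<k\le2n$ for which $B_k(t)$ occurs. Each is associated with the death of
a wave counted by $N^*_n$, and that wave determines the pair. For each such
pair,
\[
D_{k-1}(t)\le Y_{t+k-1}(0)-Y_{t+k-1}(w)\le
w+\max_{j\le3n}|X_j(0)-j|+\max_{j\le3n}|X_j(w)-j|.
\]
By stationarity, Cauchy--Schwarz and Lemma \ref{L:mom},
$w\sum_k\Ex(D_{k-1}^2;B_k)\le Cn$.

For (iv), \eqref{D} and (i) show that $\Ex D_k$ converges to the left side.
By stationarity $\Ex D_{k-1}=\Ex(X_k-X_{k-1})$. So by \eqref{incr},
$\sum_{n<k\le2n}|\Ex D_{k-1}-1|\le\gamma\Ex N_n^*\le C$, and the limit must
be $1$. \qed

\subsection{An expansion}
Define the odd functions
\[
\psi_j(x)=\Ex\sign(x+R_j),\qquad\phi_j(x)=\erf\big(x/(2\sigma\sqrt j)\big).
\]
Note $\phi_j'(x)=F_0(j)\exp(-x^2/(4\sigma^2j))$. Fix $0<\delta\le1/2$, put
$m=\lceil\delta n\rceil$, and define
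\[
h_n(k,x)=\phi'_{n-k}(x)\ind\{k\le n-m\}-\phi_n'(0),\qquad
U(n)=\sum_{n-m<k\le n}\frac{e_k}{\sqrt{1+n-k}}.
\]

\begin{Lemma}\label{L:exp}
We have
\[
\Big|F(n)-F_0(n)-\sum_{k\ge1}\Ex[\eps_kh_n(k,D_{k-1})]\Big|\le CU(n)+O(1/n),
\]
where $C$ does not depend on $\delta$. If $\mu$ is non-lattice, the term
$O(1/n)$ is $o(1/n)$. The sum over $k$ is $O(1/n)$.
\end{Lemma}

{\bf Proof.} We have $F(n)=\Ex\psi_0(D_n)$, and
$\Ex\psi_j(x+R_1)=\psi_{j+1}(x)$, and $\psi_j(0)=0$. So by \eqref{D} and
\eqref{RW},
\[
|\Ex\psi_{n-k}(D_k)-\Ex\psi_{n-k+1}(D_{k-1})|\le Ce_k(1+n-k)^{-1/2}.
\]
Hence $|F(n)-\Ex\psi_m(D_{n-m})|\le CU(n)$.

By the Berry--Esseen theorem, $\sup|\psi_m-\phi_m|=O(m^{-1/2})$. If $\mu$
is non-lattice then $R_1$ is non-lattice with zero third moment, and the
bound improves to $o(m^{-1/2})$ \cite[XVI.4, Theorem 1]{Fel}. Both
functions vanish at $0$, and $\Pr(D_{n-m}>0)=O(n^{-1/2})$. So replacing
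$\psi_m$ by $\phi_m$ costs $O(1/n)$, or $o(1/n)$ in the non-lattice case.

Now telescope $\Ex\phi_{n-k}(D_k)$ over $k\le n-m$. The function
$\Ex\phi_j(x+R_1)-\phi_{j+1}(x)$ is odd. Its derivative is $O(j^{-5/2})$,
because $R_1$ and $\sqrt2\sigma\mathcal N$ have the same first three
moments. Since $\Ex D_k\le c^+$, the regular steps in \eqref{D} contribute
$O(n^{-3/2})$ in total. For the irregular steps,
$|\phi_j''(x)|\le C|x|j^{-3/2}$ gives
\[
\phi_{n-k}(D_k)-\phi_{n-k}(D_k-\eps_k)=\eps_k\phi'_{n-k}(D_{k-1})
+O\big(n^{-3/2}(1+D_{k-1})|\eps_k|\big).
\]
Since $1+D_{k-1}\le C(k+D_{k-1}^2)/\sqrt k$, Lemma \ref{L:irr}(iii) shows
that these errors have total mean $O(n^{-3/2}\log n)$. Therefore
\[
\Ex\phi_m(D_{n-m})=\phi_n'(0)\Ex D_0+
\sum_{k\le n-m}\Ex[\eps_k\phi'_{n-k}(D_{k-1})]+O(n^{-3/2}\log n).
\]
Substituting for $\Ex D_0$ from Lemma \ref{L:irr}(iv) gives the expansion.
The last assertion follows from Lemma \ref{L:irr}(i),(iii) and the bound
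\begin{equation}\label{hb}
|h_n(k,x)|\le C_\delta\,n^{-1/2}\min\{1,(k+x^2)/n\}. \qquad\qed
\end{equation}

\subsection{Proof of \eqref{first}}
We bound $U$ by averaging and iteration. Suppose
$F(n)-F_0(n)=O(n^{-\theta})$ for some $\theta\in[1/2,1]$, as we know for
$\theta=1/2$. By Lemma \ref{L:irr}(ii),
\begin{equation}\label{loc}
\sum_{|k-n|\le y}e_k\le C(yn^{-3/2}+n^{-0.95}+n^{-\theta}),
\qquad 1\le y\le 2n/3.
\end{equation}
Put $w=\lceil n^{1/3}\rceil$ and average $U(n')$ over $n<n'\le n+w$, or
over $n-w\le n'<n$. In either average, $e_k$ has weight at most
$C(w+|n-k|)^{-1/2}$, and has weight zero unless $|n-k|\le\delta n+2w$. Sum
\eqref{loc} over the dyadic scales $y=2^jw$. We obtain integers $n_\pm$,
with $n-w\le n_-<n<n_+\le n+w$, such that
\begin{equation}\label{Ub}
U(n_\pm)\le C\big(\sqrt\delta\,n^{-1}+n^{-1.1}+n^{-\theta-1/6}\big).
\end{equation}
Moreover
\begin{equation}\label{sand}
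F(n_+)\le F(n)\le F(n_-),\qquad F_0(n_\pm)=F_0(n)+O(n^{-7/6}).
\end{equation}
So Lemma \ref{L:exp} with $\delta=1/2$ lets us replace $\theta$ by
$\min(1,\theta+1/6)$. Three iterations give $\theta=1$. \qed

\section{The CBM limit and the second-order term}\label{sec:cbm}
\subsection{Convergence of paths}
In \emph{standard CBM} \cite{Arr,TW} a standard Brownian particle starts
from every real point at time $0$, and particles move independently until
they meet and merge. At positive times the set of particles is locally
finite. Almost surely no two collisions are simultaneous.

Give path $t_z=-\lfloor z\sigma\sqrt n\rfloor$ the \emph{label} $z$, and
rescale it as
\[
y^n_z(\tau)=\frac{Y_{\lfloor n\tau\rfloor}(t_z)-n\tau}{\sigma\sqrt n},
\qquad\tau\ge0,
\]
with the convention $Y_s(t)=s-t$ for $s<t$. For integers $A,M$, the
\emph{grid} is the set of labels $M^{-1}\Ints\cap[-A,A]$. The \emph{cell}
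between consecutive grid labels $z<z'$ consists of the waves in
$(t_{z'},t_z]$. Its two end paths differ at $s$ exactly when some wave of
the cell is alive at $s$.

\begin{Theorem}\label{T:cbm}
(a) For any finite set of labels, the paths $y^n_z$ converge in
distribution, locally uniformly and jointly with their coalescence times,
to coalescing Brownian motions started from those labels.

(b) For $\tau_0>0$, the probability that some cell contains two waves alive
at $\lfloor n\tau_0\rfloor$ has $\limsup_n$ at most $C(\tau_0)A/M^2$.
\end{Theorem}

Outside the event in (b), every path with label in $[-A,A]$ coincides with
a grid path from time $\tau_0$ on. So the whole family of distinct paths
converges to standard CBM. If \eqref{P} fails, Proposition \ref{P:coup}
extends this to any initial state, observed around times $T_n$ with
$T_n/n\to\infty$. The function $G(t,x)$ of \cite{A} equals
$\max\{s:Y_s(t)\le x\}-x$, the centered inverse of path $t$. So this is the
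limit conjectured after \cite[Theorem 17]{A}, expressed in terms of ranks.

\medskip
{\bf Proof.} (a) Take labels $z_1<\cdots<z_q$. Attach to path $i$ a walk
which uses the steps of its carrier until path $i$ merges with path $i-1$,
and auxiliary independent steps afterwards. Distinct paths have distinct
carriers, so these are independent $\mu$-walks, and Donsker's theorem
applies. By Lemma \ref{L:mom} the rescaled starting points converge to the
labels. Also, over $O(n)$ steps, path $i$ stays within $O_P(\log n)$ of its
walk until it merges. It never goes below path $i-1$. A Brownian motion
crosses an independent one immediately after hitting it, so the rescaled
merging time converges to the hitting time. Induction on $i$ gives (a).

(b) Let $N$ count the waves of a given cell alive at
$\lfloor n\tau_0\rfloor$. By \eqref{first} and (a),
\[
\Ex N\to\frac1{M\sqrt{\pi\tau_0}},\qquad
\Pr(N\ge1)\to\erf\Big(\frac1{2M\sqrt{\tau_0}}\Big).
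\]
The limits differ by $O(M^{-3})$, and $\Pr(N\ge2)\le\Ex N-\Pr(N\ge1)$.
There are $2AM$ cells. \qed

\subsection{What is seen from a collision?}
Mark each collision in standard CBM by its time $\tau$ and by the distance
$g$ down to the next particle.

\begin{Lemma}\label{L:flux}
The marks have intensity, per unit length,
\[
\nu(d\tau,dg)=\frac{g^2}{4\pi\tau^3}\,e^{-g^2/(4\tau)}\,d\tau\,dg .
\]
\end{Lemma}

{\bf Proof.} We use the following formula \cite{bA,TZ}, stated here for
Brownian motions of variance $1$. For $x_1<x_2<x_3<x_4$, the probability
that $(x_1,x_2)\cup(x_3,x_4)$ contains no particle at time $\tau$ is
\[
E_{12}E_{34}-E_{13}E_{24}+E_{14}E_{23},\qquad
E_{ij}=\erfc\big((x_j-x_i)/(2\sqrt\tau)\big).
\]
In particular the density of particles is $(\pi\tau)^{-1/2}$. Apply
$\partial_{x_1}\partial_{x_2}\partial_{x_4}$ at $x_4=x_3$. This gives the
intensity of triples consisting of consecutive particles at $x_1,x_2$ and
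another particle at $x_3$. With $g=x_2-x_1$ and $r=x_3-x_2$, it equals
\[
q_\tau(g,r)=\frac g{2\pi\tau^2}\,e^{-g^2/(4\tau)}
\big(1-e^{-r(g+r)/(2\tau)}\big).
\]
The upper two particles merge within time $\eps$ with probability
$\erfc(r/(2\sqrt\eps))$, and
$\int_0^\infty r\erfc(r/(2\sqrt\eps))\,dr=\eps$.

Let $h\ge0$ be continuous with compact support in
$(0,\infty)\times[0,\infty)$. Sum $h(\tau,g)$ over times $\tau\in\eps\Ints$
and over triples with $x_2\in(0,1)$ whose upper two particles merge by time
$\tau+\eps$. By dominated convergence the mean of this sum tends to
$\int h\,d\nu$ as $\eps\to0$. Each collision located in $(0,1)$ supplies
such a triple for small $\eps$. So by Fatou's lemma the intensity of marks
is at most $\nu$. But the $\tau$-marginal of $\nu$ has density
$(2\sqrt\pi\,\tau^{3/2})^{-1}=-\frac d{d\tau}(\pi\tau)^{-1/2}$, which is
the total rate of collisions. So equality holds. \qed

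\begin{Proposition}\label{P:mark}
Let $\mu$ be non-lattice. Let $h(\tau,g)$ be bounded and uniformly
continuous, and zero unless $\tau$ lies in some
$[\tau_0,\tau_1]\subset(0,\infty)$. Then
\[
\sigma\sqrt n\;\Ex\Big[Z\,h\Big(\frac Wn,\frac Q{\sigma\sqrt n}\Big)\Big]
\to\kappa\int h\,d\nu .
\]
\end{Proposition}

{\bf Proof.} By stationarity it suffices to find the limit of
$\Ex\Sigma_n$, where
\[
\Sigma_n=\sum_{t_1<u\le t_0}Z(u)\,h\big(W(u)/n,\ Q(u)/(\sigma\sqrt n)\big).
\]
Put $s_0=\lfloor n\tau_0/2\rfloor$. The number of non-zero terms is at most
the number $N$ of waves in $(t_1,t_0]$ alive at $s_0$, and $N$ is bounded
in $L^2$ by Lemma \ref{L:thin}. Fix a grid.

\medskip\noindent{\bf Step 1.} Consider each cell $i$ within $[0,1]$ whose
end paths are more than $n^{1/4}$ apart at $s_0$. There are at most $N$ of
them. Let $\theta_i$ be the first $s>s_0$ at which that distance is at most
$n^{1/4}$; it is then at least $n^{1/4}-\gamma$. Let $Q_i$ be the distance
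at $\theta_i$ from the lower end path to the next grid path strictly below
it, or $0$ if there is none. Put
$h_i=h(\theta_i/n,Q_i/(\sigma\sqrt n))$.

Let $u'<u$ be the carriers of the two end paths at $\theta_i$. For
$s>\theta_i$, the sequence $H_s=V_s(u')-V_{s-1}(u)$ is a random walk with
steps distributed as $R_1$. Let $\theta_i'$ be the first $s>\theta_i$ with
$H_s\le c^+$, and put $Z_i=H_{\theta_i'}-\eta_{\theta_i'}(u)$. Then
$\theta_i'-\theta_i=o_P(n)$. The overshoot $c^+-H_{\theta_i'}$ is bounded.
By the renewal theorem for ladder heights \cite[XI.4]{Fel}, its conditional
mean given $\GG_{\theta_i}$ tends to $\Ex\mathsf H^2/(2\Ex\mathsf H)$,
uniformly. The step $\eta_{\theta'_i}(u)$ has conditional mean $1$. Since
$h_i$ is $\GG_{\theta_i}$-measurable,
\[
\Ex\sum_iZ_ih_i=\kappa\,\Ex\sum_ih_i+o(1).
\]

\medskip\noindent{\bf Step 2.} By Theorem \ref{T:cbm}(a), $\Ex\sum_ih_i$
converges to the mean of the corresponding sum over collisions of the
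Brownian motions started from the grid. Now let $A\to\infty$ and
$M/A\to\infty$. This Brownian sum converges to the sum of $h$ over those
collisions of standard CBM for which the point separating the origins of
the two particles lies in $[0,1]$. The convergence is dominated, since the
mean number of particles at time $\tau_0/2$ originating in $[0,1]$ is
finite. By translation invariance, intensity is the same whether collisions
are located by that point or by their position. So by Lemma \ref{L:flux}
the limiting mean is $\int h\,d\nu$.

\medskip\noindent{\bf Step 3.} It remains to compare $\Sigma_n$ with
$\sum_iZ_ih_i$. Let $\mathcal E$ be the event that no cell contains two
waves alive at $s_0$, and that the paths with labels $-A,0$ are distinct at
$\lfloor2n\tau_1\rfloor$, as are those with labels $1,A$. By Theorem
\ref{T:cbm}, $\limsup_n\Pr(\mathcal E^c)\to0$ in the limit taken in Step 2.

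On $\mathcal E$, a wave $u$ contributing to $\Sigma_n$ is the only wave of
its cell $i$ alive at $s_0$. It carries the lower end path, and it dies
when the two end paths merge. Its older and younger living neighbors also
carry grid paths, and the death of either is the merging of the end paths
of another cell. The limiting collision times are distinct, and differ from
$\tau_0/2$. So with probability tending to $1$, $\theta_i$ is defined and
both neighbors stay alive from $\theta_i$ to $\theta_i'$. In that case $u$
dies at $\theta_i'$, and
\[
Z(u)=Z_i,\qquad W(u)=\theta_i+o_P(n),\qquad Q(u)=Q_i+o_P(\sqrt n).
\]
The same reasoning applies starting from a cell with $h_i\ne0$. So
$(\Sigma_n-\sum_iZ_ih_i)\ind_{\mathcal E}\to0$ in probability. Both sums
are bounded by a constant times $N$, so Cauchy--Schwarz controls the
contribution of $\mathcal E^c$. \qed

\subsection{Proof of \eqref{second}}
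Let $h$ be as in Proposition \ref{P:mark}. By \eqref{D} and \eqref{shift},
\[
\sum_k\Ex\Big[\eps_kh\Big(\frac kn,\frac{D_{k-1}}{\sigma\sqrt n}\Big)\Big]
=\Ex\Big[Zh\Big(\frac{W-J}n,\frac Q{\sigma\sqrt n}\Big)
-Zh\Big(\frac Wn,\frac{D_{W-1}}{\sigma\sqrt n}\Big)\Big].
\]
Here $D_{W-1}\le c^+$. Also $\Pr(1\le W-J\le\tau_1n,\ J>n^{0.6})=O(n^{-2})$,
by \eqref{shift} and Lemma \ref{L:mom}. So Proposition \ref{P:mark} gives
\begin{equation}\label{lim}
\sigma\sqrt n\sum_k\Ex\Big[\eps_kh\Big(\frac kn,
\frac{D_{k-1}}{\sigma\sqrt n}\Big)\Big]
\to\kappa\int\big(h(\tau,g)-h(\tau,0)\big)\,d\nu .
\end{equation}
The function $h_n$ of Lemma \ref{L:exp} is
$h_n(k,x)=(\sigma\sqrt n)^{-1}h(k/n,x/(\sigma\sqrt n))$ for
\[
h(\tau,g)=\pi^{-1/2}\Big((1-\tau)^{-1/2}e^{-g^2/(4(1-\tau))}
\ind\{\tau\le1-\delta\}-1\Big).
\]
Formula \eqref{lim} extends to this $h$ by truncation. Indeed, small $\tau$
is controlled by \eqref{hb} and Lemma \ref{L:irr}(iii), large $\tau$ by
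Lemma \ref{L:irr}(i), and a neighborhood of $1-\delta$ by \eqref{loc} with
$\theta=1$.

Under $\nu$, given $\tau$, the variable $g^2/(2\tau)$ is chi-squared with
three degrees of freedom. So $e^{-g^2/(4(1-\tau))}$ has mean
$(1-\tau)^{3/2}$, and the integral in \eqref{lim} equals
\[
I_\delta=\frac1{2\pi}\int_0^{1-\delta}\tau^{-3/2}
\big((1-\tau)-(1-\tau)^{-1/2}\big)\,d\tau
=\frac1\pi\Big[\frac{\sqrt{1-\tau}-1-\tau}{\sqrt\tau}\Big]_0^{1-\delta}.
\]
Combining Lemma \ref{L:exp} with \eqref{Ub} for $\theta=1$ and with
\eqref{sand},
\[
\limsup_n\big|n(F(n)-F_0(n))-\kappa I_\delta/\sigma^2\big|\le C\sqrt\delta .
\]
As $\delta\to0$ we have $I_\delta\to-2/\pi$. Hence
\[
F(n)=\frac1{\sigma\sqrt{\pi n}}-\frac{2\kappa}{\pi\sigma^2n}+o(1/n),
\]
which is equivalent to \eqref{second}. \qed

\section{Absolute continuity}\label{sec:ac}
Here we prove Theorem \ref{T:ac}. Let $f\ge f_0>0$ be the density of $\mu$,
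and let $\zeta_i=Y_i(0)-Y_{i-1}(0)$ be the stationary spacings. ``Switch''
refers to path $0$.

Whether the carrier dies at $i$ does not depend on its own step at $i$. So
given $\zeta_1,\ldots,\zeta_{i-1}$, the spacing $\zeta_i$ has density
$(1-p_i)f+w_i$, where $p_i=\int w_i$ is the conditional probability of a
switch at $i$. (The part without a switch is as in \cite[Lemma 12]{A}.) The
density $w_i$ exists because, at a switch, $\zeta_i=V_i(u')-Y_{i-1}(0)$ for
one of countably many waves $u'$. So the finite-dimensional distributions
are absolutely continuous with respect to those of $\mu^\infty$. In this
situation the criterion of Kabanov, Liptser and Shiryaev
\cite{KLS}, \cite[VII.6]{Shi} says that absolute continuity holds if and
only if
\[
\sum_i\mathsf h_i<\infty\ \mbox{ a.s.},\qquad
\mathsf h_i=\int\big(\sqrt{(1-p_i)f+w_i}-\sqrt f\big)^2 .
\]
Let $K$ be a large power of $2$, and put $\eps=K^{-1/40}$. We will show
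\begin{equation}\label{goal}
\Ex\sum_{K<i\le2K}\mathsf h_i\le C\sqrt\eps,
\end{equation}
which is summable over $K$.

\medskip\noindent{\bf Step 1.} For $K<i\le2K$ let
$\Gamma_i=\{x:w_i(x)>\eps f(x)\}$. This set is a function of
$\zeta_1,\ldots,\zeta_{i-1}$ and has Lebesgue measure
$|\Gamma_i|\le p_i/(\eps f_0)$. The integrand of $\mathsf h_i$ is at most
$p_i^2f+\min(w_i,w_i^2/f)$. Also $p_i\le\eps+\int_{\Gamma_i}w_i$. Hence
\[
\mathsf h_i\le2\eps p_i+2\int_{\Gamma_i}w_i .
\]
Call a switch at $i\in(K,2K]$ \emph{visible} if $\zeta_i\in\Gamma_i$. Then
$\Ex\sum_i\int_{\Gamma_i}w_i$ is the mean number of visible switches, and
$\Ex\sum_ip_i\le\Ex N_K^*\le C$. By Cauchy--Schwarz and Lemma \ref{L:mom},
\eqref{goal} will follow from
\begin{equation}\label{vis}
\Pr(\mbox{there is a visible switch})\le C\eps .
\end{equation}
At a cost $C\eps$ in this probability, we replace $\Gamma_i$ by the empty
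set when $\sum_{K<j\le i}p_j>1/\eps$. Then $\sum_i|\Gamma_i|\le C\eps^{-2}$
for every sequence of spacings.

Let $\AAA$ be the set of waves in $[-\sqrt K/\eps,0]$ alive at $K/2$. It is
$\GG_{K/2}$-measurable, and $\Ex|\AAA|^p\le C_p\eps^{-p}$ by Lemma
\ref{L:thin}. By Lemma \ref{L:mom}, at a further cost $C\eps$ we may
restrict attention to the event that all carriers of path $0$ over
$[K/2,2K]$ belong to $\AAA$.

\medskip\noindent{\bf Step 2.} We show that switches are well separated.
Put $m=K^{1/4}=\eps^{-10}$. Suppose consecutive switches occur at
$i<i'\le i+m$ in $(3K/4,2K]$, from $u$ to $u'$ and from $u'$ to $u''$. By
\eqref{order}, $i$ is the first $s>K/2$ with $V_s(u')\le V_{s-1}(u)+c^+$.
So $i$ is determined by $\GG_{K/2}$ and the free paths of $u$ and $u'$.
Moreover $|V_i(u'')-V_i(u')|\le Cm$. Conditionally on $\GG_{K/2}$ and those
two free paths, this has probability at most $Cm/\sqrt K$, by \eqref{RW}.
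Summing over triples in $\AAA$ gives total probability at most $C\eps^7$.

\medskip\noindent{\bf Step 3.} Let $\theta_0=3K/4$, and let
$\theta_1<\theta_2<\cdots$ be the later switches. These are stopping times
for $(\GG_s)$. By Steps 1 and 2 we need consider only visible switches at
$i=\theta_{j+1}\ge\theta_j+m$ with $j<|\AAA|$.

Fix $j$, and let $u$ be the carrier at $\theta_j$. Condition on
$\GG_{\theta_j}$ and on the free path of $u$. Let $\hat\Gamma_i$ be the set
$\Gamma_i$ computed with $\eta_l(u)$ in place of $\zeta_l$ for all
$l>\theta_j$. These sets are determined by the conditioning, and
$\hat\Gamma_i=\Gamma_i$ when $\theta_{j+1}=i$. So a visible switch at
$i=\theta_{j+1}$ requires
\[
V_i(u')-V_{i-1}(u)\in\hat\Gamma_i\quad
\mbox{for some }u'\in\AAA\setminus\{u\}.
\]
The steps of $u'$ after $\theta_j$ are still i.i.d.($\mu$). Now $\mu$ is a
mixture having a uniform component. A sum of $l\ge m$ steps contains at
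least $m/C$ uniform ones, except with probability $e^{-m/C}$. So for every
Borel set $\Gamma$,
\[
\Pr(S_l\in\Gamma)\le C|\Gamma|m^{-1/2}+e^{-m/C}.
\]
Summing over $i$, $u'$ and $j$ gives a probability at most
\[
C\,\Ex|\AAA|^2\,\big(\eps^{-2}m^{-1/2}+Ke^{-m/C}\big)\le C\eps .
\]
This proves \eqref{vis}, and with it Theorem \ref{T:ac}. \qed

\section{Final remarks}
\subsection{Lattice distributions}
The non-lattice assumption entered only through the refined Berry--Esseen
bound and the limit of the overshoot. If $\mu$ is concentrated on
$x+h\Ints$, then the distance between waves $u'<u$ lies in
$(u-u')x+h\Ints$, so the overshoot depends on $u-u'$. The bound
\eqref{first} covers this case, but we have not determined the second-order
term there.

\subsection{Point probabilities}
Theorem \ref{T:tail} gives the asymptotics of $\Pr(k<W\le k+j)$ when
$j=o(k)$ and $j/\sqrt k\to\infty$, and for non-lattice $\mu$ already when
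$j$ is of order $\sqrt k$. It is natural to expect
$\Pr(W=k)\sim(2\sigma\sqrt\pi)^{-1}k^{-3/2}$, but we have not proved this.

\end{document}
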